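\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmo}{Theorem}
\newtheorem*{questiono}{Question}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}

\newcommand{\oone}{\omega_1}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\HH}{\mathcal H}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ZFC}{\mathrm{ZFC}}

\title[Souslin trees and $\Pi_2$-compactness]{Souslin trees and nonspecial Aronszajn trees\\ have no maximal $\Pi_2$ theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E35; Secondary 03E05, 03E50, 03E57}
\keywords{$\Pi_2$-compactness, free Souslin tree, special Aronszajn tree, continuum hypothesis}

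\begin{document}

\begin{abstract}
We prove that the existence of a Souslin tree is not $\Pi_2$-compact, settling a problem left open by work of Shelah and Zapletal. Neither is the existence of a nonspecial Aronszajn tree, with or without $\CH$, which answers a question of Hirschorn. There are two $\Pi_2$ sentences, each compatible with a Souslin tree, which together imply that all Aronszajn trees are special. Continuum many pairwise incompatible $\Pi_2$ theories are compatible with a Souslin tree, and there is a model with a Souslin tree in which no true sentence implying its existence is $\Pi_2$-compact. The main tool is a structure theorem: any coherent pattern of Souslin and special derived trees of a free tree can be forced so that, locally, there are no other Souslin trees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many independent statements about $\oone$ assert that some object exists: a Souslin tree, a nonspecial Aronszajn tree, an enumeration of the reals in type $\oone$. These are $\Sigma_2$ over $H_{\aleph_2}$, and forcing axioms refute them. Woodin's $\mathbb P_{\max}$ theory \cite{W} shows that, in the presence of large cardinals, all forceable $\Pi_2$ sentences over $H_{\aleph_2}$ can be made true together. One then wants to know whether such a best model still exists when a given $\Sigma_2$ statement $\phi$ must be retained. If so, there is a canonical place in which to test every $\Pi_2$ question about $\phi$.

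Shelah and Zapletal \cite{SZ} call $\phi$ \emph{$\Pi_2$-compact} if, roughly, all the $\Pi_2$ sentences that can individually be forced together with $\phi$ hold with $\phi$ in a single model. Large cardinals may be assumed throughout. Our results are negative, so we only need the following obstruction.

\begin{defn}
Two $\Pi_2$ sentences $\psi_0,\psi_1$ \emph{split} a sentence $\phi$ over $H_{\aleph_2}$ if each of $\phi\land\psi_0$ and $\phi\land\psi_1$ holds in some set forcing extension, while $\ZFC$ refutes $\phi\land\psi_0\land\psi_1$.
\end{defn}

\noindent A sentence that is split is not $\Pi_2$-compact. Shelah and Zapletal proved $\Pi_2$-compactness for several statements, including $\mathfrak d=\aleph_1$ and the existence of Souslin trees of certain kinds, such as free ones. Larson \cite{L} constructed a further maximal model built around one Souslin tree. In the other direction, Woodin's problem about the continuum hypothesis was solved as follows.

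\begin{thmo}[Asper\'o--Larson--Moore \cite{ALM}]
If there is an inaccessible limit of measurable cardinals, then $\CH$ is split by two $\Pi_2$ sentences.
\end{thmo}

Write $\SH$ for Souslin's Hypothesis and $\SH^+$ for the statement that all Aronszajn trees are special. The results above do not decide the case of the plain sentence $\lnot\SH$, and Hirschorn \cite{H} records it as open. He showed that the $P$-ideal dichotomy of \cite{AT} is consistent with $\CH\land\lnot\SH^+$, and looked for the strongest principles compatible with that statement. This led him to ask whether a strongest theory exists at all.

\begin{questiono}[{Hirschorn \cite[Question 1]{H}}]
Is $\lnot\SH^+$ $\Pi_2$-compact? Is $\CH\land\lnot\SH^+$?
\end{questiono}

\subsection{Description of results}

All three problems have negative answers. One pair of sentences disposes of the first two.

\begin{thm}\label{A}
Assume there is an inaccessible cardinal. There are two $\Pi_2$ sentences, each of which holds in a forcing extension containing a Souslin tree, whose conjunction implies that every Aronszajn tree is special. Hence no sentence that follows from $\lnot\SH$ and implies $\lnot\SH^+$ is $\Pi_2$-compact.
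\end{thm}

One might still hope that Souslin trees fall into a few kinds, each with its own maximal model. The next theorem, which uses no large cardinals, rules this out.

\begin{thm}\label{B}
There are $\Pi_2$ sentences $\psi_{n,i}$, for $3\le n<\omega$ and $i<2$, with the following properties.
\begin{enumerate}
\item[(a)] For each $n$, $\ZFC$ proves that $\psi_{n,0}\land\psi_{n,1}$ is equivalent to $\SH$.
\item[(b)] For every $r\colon\omega\setminus3\to2$ there is a forcing extension with a Souslin tree in which $\psi_{n,r(n)}$ holds for all $n$.
\end{enumerate}
\end{thm}

\begin{cor}\label{C}
There is a forcing extension containing a Souslin tree in which every true sentence over $H_{\aleph_2}$ that provably implies $\lnot\SH$ fails to be $\Pi_2$-compact.
\end{cor}

The models just mentioned fail $\CH$. The remaining part of Hirschorn's question is answered in section~\ref{s:ch}, by a short deduction from two known consistency results.

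\begin{thm}\label{D}
The sentence $\CH\land\lnot\SH^+$ is split by two $\Pi_2$ sentences.
\end{thm}

Theorems \ref{A} and \ref{B} require control over \emph{all} the Souslin trees of a model. This is provided by theorem~\ref{real}. Start with a free Souslin tree and decide, subject only to the obvious coherence conditions, which of its derived trees are to stay Souslin. Then there is a ccc extension in which the others are special, and every Souslin tree is locally a copy of one of the chosen trees. As a by-product, for each $n\geq1$ there may be an $n$-free Souslin tree but no $(n+1)$-free one (corollary~\ref{free}).

The difficulty is the following. If a Souslin tree $D$ adds a branch to $T$, we get a map from $D$ into $T$. To identify a copy of $D$ inside $T$ one must show that the map is injective. The known argument uses that the derived trees of $D$ are Souslin, and these are exactly the trees we want to specialize. We isolate a weaker property of a product, called \emph{linkedness}. It suffices for injectivity, and it survives the specialization of the product itself.

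\subsection{Credits and acknowledgements}

The plan of specializing every Aronszajn tree to which no protected Souslin tree adds a branch is due to Abraham and Shelah \cite{AS}. So is the device of taking a derived tree of least dimension that adds a branch. They also forced patterns of Souslin and special products. In their classification of the Souslin trees of the extension, the trees involved remain free. Lemma~\ref{two} is a standard variant of the lemma of Baumgartner, Malitz and Reinhardt, closely related to the rectangle refining property of Larson and Todor\v cevi\'c \cite{LT}. To our knowledge linkedness, its preservation, and the invariants of section~\ref{s:types} are new.

\section{Prerequisites}

\subsection{Terminology}

An \emph{$\oone$-tree} is a rooted tree of height $\oone$ with countable levels $T_\alpha$, in which a node at a limit level is determined by its predecessors. These conventions do not affect $\SH$ or $\SH^+$. We write $t\res\xi$ for the predecessor of $t$ at level $\xi$, $F\res\xi=\{t\res\xi:t\in F\}$, and $T\res L=\bigcup_{\alpha\in L}T_\alpha$ for $L\subseteq\oone$. \emph{Subtrees} are downwards closed. An $\oone$-tree is \emph{pruned} if every node has extensions at all higher levels, \emph{Aronszajn} if it has no cofinal branch, and \emph{Souslin} if it is pruned and Aronszajn and has no uncountable antichain. A subset of a tree is \emph{special} if it is a countable union of antichains. Two trees are \emph{club isomorphic} if their restrictions to some club $C\subseteq\oone$ are isomorphic.

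The product $T\otimes U$ consists of the pairs of nodes of equal height, ordered coordinatewise. For $s\in T$, the \emph{cone} $T^s$ is the set of nodes comparable with $s$. If $T$ is pruned and $a$ is a nonempty finite subset of a level $T_\alpha$, the \emph{derived tree} $T^a$ is $\bigotimes_{s\in a}T^s$. A subset $a'$ of a level $T_\beta$, $\beta\ge\alpha$, \emph{extends} $a$ if $a'\res\alpha=a$ and $|a'|=|a|$. We identify a node $x=(x_s)_{s\in a}$ of $T^a$ of height at least $\alpha$ with its set of coordinates, which extends $a$. Thus $(T^a)^x=T^x$.

A Souslin tree $T$ is \emph{$n$-free} if $T^a$ is Souslin whenever $|a|\le n$, and \emph{free} if it is $n$-free for all $n$. By a theorem of Jensen, $\diamondsuit$ gives a free Souslin tree $R\subseteq\omega^{<\oone}$ such that $s^\frown k\in R$ for all $s\in R$ and $k<\omega$; see \cite{T84,AS}. The letter $R$ always denotes such a tree.

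Our $\Pi_2$ sentences are interpreted in $(H_{\aleph_2},\in,\oone)$. None uses a predicate for the nonstationary ideal. If we code trees so that $T_\alpha\subseteq\{\alpha\}\times\omega$, then ``special'' is $\Sigma_1$, while ``Aronszajn'' and ``Souslin'' are $\Pi_1$. Since $H_{\aleph_2}$ is closed under $\oone$-sequences, the $\Sigma_2$ formulas are closed under bounded quantification.

We often use the fact that, given conditions $p_\alpha$ $(\alpha<\oone)$ in a ccc poset, some generic filter contains $p_\alpha$ for uncountably many $\alpha$.

\subsection{Combinatorics}

\begin{lem}[folklore]\label{folk}
\leavevmode
\begin{enumerate}
\item[(a)] Every uncountable subtree of a Souslin tree includes a cone.
\item[(b)] If one of two club isomorphic pruned $\oone$-trees is Souslin, or special, then so is the other.
\item[(c)] If $T$ is Souslin then $T\otimes T$ has an uncountable antichain.
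\end{enumerate}
\end{lem}
\begin{proof}
(a) Otherwise the nodes outside the subtree are dense. They include a maximal antichain, which is countable, and so the subtree is countable.

(b) Uncountable chains and antichains can be moved up to the levels in a club $C$. If $T\res C$ is special, send each node of height at least $\min C$ to its highest weak predecessor in $T\res C$. This map is countable-to-one and weakly increasing, so $T$ is special.

(c) This is Kurepa's theorem; see \cite{T84}.
\end{proof}

\begin{thmo}[Baumgartner--Malitz--Reinhardt \cite{BMR}]
In any uncountable family of pairwise disjoint finite subsets of an Aronszajn tree, there are two members $F,F'$ such that every node of $F$ is incomparable with every node of $F'$.
\end{thmo}

\begin{lem}\label{two}
Let $T$ be Aronszajn and let $B_0,B_1\subseteq\oone$ be uncountable. For $\alpha\in B_0\cup B_1$ let $F_\alpha$ be a finite set of nodes of height at least $\alpha$. Then there are $\xi<\oone$ and disjoint $z_0,z_1\subseteq T_\xi$ such that, for each $i<2$, $F_\alpha\res\xi=z_i$ for uncountably many $\alpha\in B_i$.
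\end{lem}
\begin{proof}
For all $\xi$ and $i$ choose $z^i_\xi\subseteq T_\xi$ equal to $F_\alpha\res\xi$ for uncountably many $\alpha\in B_i\setminus\xi$. Apply the preceding theorem to the sets $z^0_\xi\cup z^1_\xi$. (If one of them is empty there is nothing to prove.) We get $\xi<\xi'$ such that $z^0_\xi$ and $z^1_{\xi'}\res\xi$ are disjoint, and these sets are as required.
\end{proof}

\begin{lem}\label{read}
Let $D$ be Souslin, and let $\dot c$ be a $D$-name for a cofinal branch of an $\oone$-tree $T$. There are a club $C$ and a level and order preserving map $\pi\colon D\res C\to T$ such that every $x\in D\res C$ forces $\pi(x)\in\dot c$.
\end{lem}
\begin{proof}
For each $\xi$, a countable maximal antichain of $D$ decides the node of $\dot c$ at level $\xi$. So there is a club of limit ordinals $\delta$ such that each $x\in D_\delta$ decides $\dot c$ below level $\delta$. Such an $x$ also decides $\dot c$ at level $\delta$.
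\end{proof}

The rest of this subsection is needed only for theorem~\ref{A}.

\begin{thmo}[Todor\v cevi\'c \cite{T85}]
Let $T$ be an $\oone$-tree, and suppose that $f(t)<t$ for every node $t$ other than the root. If every fibre of $f$ is special, then $T$ is special.
\end{thmo}

\begin{lem}\label{TX}
For every $\oone$-tree $T$ and $X\subseteq T$ there is an $\oone$-tree $T(X)$ such that:
\begin{enumerate}
\item[(a)] there is a strictly increasing map from $X$ into $T(X)$;
\item[(b)] in any extension with the same $\oone$, if $T(X)$ has a cofinal branch then some branch of $T$ has uncountable intersection with $X$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix injections $e_\beta\colon\beta\to\omega$ $(\beta<\oone)$, any two of which differ only finitely often on their common domain. For $t\in T$ and $\eta<\hgt(t)$, let $n_t(\eta)$ be the least $\beta\in(\eta,\hgt(t)]$ such that $t\res\beta\in X$ or $\beta=\hgt(t)$. Put $h_t(\eta)=e_{n_t(\eta)}(\eta)$ and
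\[
T(X)=\{(t\res\xi,\,h_t\res\xi):t\in T,\ \xi\le\hgt(t)\},
\]
ordered coordinatewise.

Consider a node $(s,h)=(t\res\xi,h_t\res\xi)$, and let $\gamma=\sup\{\beta\le\xi:s\res\beta\in X\}$. Then $h\res\gamma$ is determined by $s$. The function $n_t$ is constant on $[\gamma,\xi)$, so on this interval $h$ is injective and differs only finitely often from $e_\xi$. Hence the levels are countable. A cofinal branch whose first coordinate meets $X$ countably would give an injection of a tail of $\oone$ into $\omega$, so (b) holds. Finally, if $t<t'$ and $t\in X$ then $h_{t'}$ extends $h_t$. So $t\mapsto(t,h_t)$ witnesses (a).
\end{proof}

\begin{lem}\label{kurepa}
Let $\kappa$ be inaccessible and let $G\subseteq\mathrm{Col}(\oone,{<}\kappa)$ be generic over $V$. If $P\in V[G]$ is ccc of size $\aleph_1$, then in $V[G]^P$ every $\oone$-tree has at most $\aleph_1$ cofinal branches.
\end{lem}
\begin{proof}
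We use the following known fact \cite{JS,U}: if $P$ is ccc and $Q$ is $\sigma$-closed in the ground model, then forcing with $Q$ after $P$ adds no cofinal branch to an $\oone$-tree of the $P$-extension. Now $P$ and a name for the tree belong to $V[G\res\alpha]$ for some $\alpha<\kappa$, and the rest of the collapse is $\sigma$-closed there. So all the cofinal branches lie in $V[G\res\alpha]^P$, where there are fewer than $\kappa$ of them.
\end{proof}

\section{General results}

\subsection{Linked pairs of trees}

\begin{defn}
Let $D$ and $E$ be pruned $\oone$-trees and let $W$ be a subtree of $D\otimes E$. Call $u$ a \emph{partner} of $x$ if $(x,u)\in W$. A node $d\in D$ is a \emph{hub} of $W$ if any two nodes $x_0,x_1\ge d$ on the same level have a common partner. The pair $(D,E)$ is \emph{linked} if every uncountable subtree of $D\otimes E$ has a hub.
\end{defn}

The hubs of $W$ form an upwards closed set, and they are also hubs of any larger subtree. Every hub has a partner. It follows that if $(D,E)$ is linked and $W\subseteq D^{d}\otimes E$ is an uncountable subtree, then $W$ has a hub above $d$.

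\begin{prop}\label{base}
If $D\otimes E$ is Souslin then $(D,E)$ is linked.
\end{prop}
\begin{proof}
An uncountable subtree includes the cone of some $(d,u)$, by lemma~\ref{folk}(a). Then $d$ is a hub.
\end{proof}

\begin{notn}
Suppose nodes $(x_\alpha,u_\alpha)\in(D\otimes E)_\alpha$ are given for $\alpha<\oone$. For $A\subseteq\oone$, let $W(A)$ be the set of nodes lying below $(x_\alpha,u_\alpha)$ for uncountably many $\alpha\in A$. As the levels are countable, $W(A)$ is an uncountable subtree whenever $A$ is uncountable.
\end{notn}

If a forcing destroys linkedness, this can be seen in the ground model.

\begin{lem}\label{obs}
Suppose that $P$ is ccc and that some condition forces that $(D,E)$ is not linked. Then for each $\alpha<\oone$ there are $q_\alpha\in P$, a node $(x_\alpha,u_\alpha)\in(D\otimes E)_\alpha$, and nodes $x_\alpha^0,x_\alpha^1\ge x_\alpha$ on a common level, such that:
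\begin{enumerate}
\item[$(\dagger)$] if $(x^i_\alpha,u)\le(x_{\eta_i},u_{\eta_i})$ for both $i<2$ and a single $u\in E$, then $q_\alpha$, $q_{\eta_0}$ and $q_{\eta_1}$ have no common extension.
\end{enumerate}
\end{lem}
\begin{proof}
Let $p$ force that $\dot W$ is an uncountable subtree without a hub. Choose $q_\alpha$ extending $p$, together with the nodes, so that $q_\alpha$ forces that $(x_\alpha,u_\alpha)\in\dot W$ and that $x^0_\alpha$ and $x^1_\alpha$ have no common partner in $\dot W$. A common extension as in $(\dagger)$ would force $u$ to be such a partner.
\end{proof}

\subsection{The forcing notion}

For an Aronszajn tree $T$, let $Q(T)$ consist of the finite partial functions $q\colon T\to\omega$ such that $q(s)\ne q(t)$ whenever $s<t$, ordered by extension. This poset is ccc and specializes $T$ \cite{BMR}. Its definition is absolute.

\begin{defn}
Let $D$ be Souslin. An $\oone$-tree $T$ is \emph{$D$-Aronszajn} if $D$ forces that $T$ has no cofinal branch.
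\end{defn}

In the next lemma $T$ may well be $D\otimes E$ itself.

\begin{lem}\label{step}
Suppose that $D$ is Souslin, $(D,E)$ is linked and $T$ is $D$-Aronszajn. Then $Q(T)$ forces that $(D,E)$ is linked.
\end{lem}
\begin{proof}
Otherwise take a sequence as in lemma~\ref{obs}. By pressing down, there are an uncountable $A\subseteq\oone$ and a function $\rho$ such that, for all $\alpha\in A$, the restriction of $q_\alpha$ to the levels below $\alpha$ is $\rho$. Let $F_\alpha=\operatorname{dom}(q_\alpha)\setminus\operatorname{dom}(\rho)$, a set of nodes of height at least $\alpha$. Finitely many of the $q_\alpha$ $(\alpha\in A)$ have a common extension provided that nodes from different sets $F_\alpha$ are always incomparable.

Take a generic branch $b$ of $D$ for which $A^b=\{\alpha\in A:x_\alpha\in b\}$ is uncountable. The tree $T$ is Aronszajn in $V[b]$. Applying lemma~\ref{two} there, with $B_0=B_1=A^b$, we get $\xi$ and disjoint $z,z'\subseteq T_\xi$, each of which equals $F_\alpha\res\xi$ for uncountably many $\alpha\in A^b$. The set
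\[
A_z=\{\alpha\in A\setminus\xi:F_\alpha\res\xi=z\}
\]
belongs to $V$. Let $H\in V$ be the set of hubs of $W(A_z)$.

For each $d\in b$, the set $A_{z,d}=\{\alpha\in A_z:x_\alpha\ge d\}$ is uncountable. Linkedness in $V$, applied to $W(A_{z,d})\subseteq W(A_z)$, gives a member of $H$ above $d$. Thus every node of $b$ has an extension in $H$, and by genericity $b$ meets $H$. Since $H$ is upwards closed, we can pick $\alpha\in A^b\setminus\xi$ such that
\[
x_\alpha\in H\quad\text{and}\quad F_\alpha\res\xi=z'.
\]

Now work in $V$. The nodes $x_\alpha^0$ and $x_\alpha^1$ have a common partner $u$ in $W(A_z)$. This means that both of the sets
\[
B_i=\{\eta\in A_z:(x^i_\alpha,u)\le(x_\eta,u_\eta)\}\qquad(i<2)
\]
are uncountable. By lemma~\ref{two} there are $\eta_0\in B_0$ and $\eta_1\in B_1$ such that each node of $F_{\eta_0}$ is incomparable with each node of $F_{\eta_1}$. All these nodes lie above members of $z$, whereas the nodes of $F_\alpha$ lie above members of $z'$. As $z\cap z'=\emptyset$, the union $q_\alpha\cup q_{\eta_0}\cup q_{\eta_1}$ is a condition. This contradicts $(\dagger)$.
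\end{proof}

\subsection{Preservation of linkedness}

\begin{thm}\label{pres}
Suppose that $D$ is Souslin and $(D,E)$ is linked. Let $(P_\beta,\dot Q_\beta:\beta<\lambda)$ be a finite support iteration in which each iterand is forced to be either trivial or $Q(T)$ for some $D$-Aronszajn tree $T$. Then $P_\lambda$ forces that $D$ is Souslin and $(D,E)$ is linked.
\end{thm}
\begin{proof}
First, $P_\beta\times D$ is ccc by induction on $\beta$. At successor steps this holds because the next tree is Aronszajn in the extension by $P_\beta\times D$, so that its specializing poset is ccc there. At limits it follows from the usual $\Delta$-system argument. Hence $D$ remains Souslin.

We prove linkedness by induction on $\lambda$. The successor step is lemma~\ref{step}. Let $\lambda$ be a limit, and suppose there is a sequence as in lemma~\ref{obs} for $P_\lambda$. Choose an uncountable $A$ such that the supports of the $q_\alpha$ $(\alpha\in A)$ form a $\Delta$-system, with root included in some $\beta<\lambda$. Take a generic $G\subseteq P_\beta$ for which $A'=\{\alpha\in A:q_\alpha\res\beta\in G\}$ is uncountable.

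By the induction hypothesis $W(A')$ has a hub $d$ in $V[G]$. Since $d$ has a partner, there is $\alpha\in A'$ with $x_\alpha\ge d$. Let $u$ be a common partner of $x^0_\alpha$ and $x^1_\alpha$ in $W(A')$. Choose $\eta_0,\eta_1\in A'$, distinct from each other and from $\alpha$, with $(x^i_\alpha,u)\le(x_{\eta_i},u_{\eta_i})$. The conditions $q_\alpha,q_{\eta_0},q_{\eta_1}$ have restrictions to $\beta$ in $G$, and their supports are disjoint above $\beta$. They therefore have a common extension, contrary to $(\dagger)$.
\end{proof}

\subsection{Patterns}

\begin{defn}
A \emph{pattern} is a family $\HH$ of nonempty finite subsets of levels of $R$ such that:
\begin{enumerate}
\item[(i)] $\HH$ contains all singletons and is closed under nonempty subsets;
\item[(ii)] if $a'$ extends $a$, then $a\in\HH$ if and only if $a'\in\HH$.
\end{enumerate}
We say that $R$ is \emph{$\HH$-sound} if, for every $a\in\HH$, the tree $R^a$ is Souslin and $(R^a,R^c)$ is linked for every nonempty finite $c$ on the level of $a$ and disjoint from $a$.

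An \emph{$\HH$-iteration} is a finite support iteration in which each nontrivial iterand is $Q(T)$ for a tree $T$ that is $R^a$-Aronszajn for all $a\in\HH$.
\end{defn}

Proposition~\ref{base} and theorem~\ref{pres} give the following at once.

\begin{cor}\label{sound}
If $R$ is free, then it is $\HH$-sound after any $\HH$-iteration.
\end{cor}

The next two lemmas assume soundness only, not freeness.

\begin{lem}\label{nonface}
Suppose $R$ is $\HH$-sound, $e\in\HH$, and $c\notin\HH$ is a nonempty finite subset of a level of $R$. Then $R^c$ is $R^e$-Aronszajn.
\end{lem}
\begin{proof}
We show that, after forcing with $R^e$, the only cofinal branches of $R$ are the coordinates of the generic branch. This suffices: a cofinal branch of $R^c$ would then make an extension of $c$ a subset of an extension of $e$, and so $c\in\HH$.

Suppose not. Extending $e$, we have a name $\dot c$ for a cofinal branch of $R$ different from all the coordinates. Take $\pi\colon R^e\res C\to R$ from lemma~\ref{read}. There is $a\in R^e\res C$ extending $e$ such that $s=\pi(a)\notin a$. Let $W\subseteq R^a\otimes R^s$ be the downwards closure of
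\[
\{(x,\pi(x)):x\in R^e\res C,\ x\ge a\},
\]
and let $d\ge a$ be a hub of $W$. The only partner of a node $x\ge d$ at a level in $C$ is $\pi(x)$. So above $d$ the map $\pi$ is constant on each level in $C$. Its values form an uncountable chain in $R$, which is impossible.
\end{proof}

\begin{lem}\label{inj}
Suppose $R$ is $\HH$-sound and $T$ is Aronszajn. Let $e\in\HH$, and let $\pi\colon R^e\res C\to T$ be level and order preserving, with $C$ a club. Assume that $T$ is $R^a$-Aronszajn for all $a\in\HH$ with $|a|<|e|$. Then $\pi$ is injective on a club of levels. Consequently the downwards closure of its range is club isomorphic to $R^e$.
\end{lem}
\begin{proof}
Otherwise, for stationarily many limit $\delta\in C$ there are distinct $x^\delta,y^\delta\in(R^e)_\delta$ with $\pi(x^\delta)=\pi(y^\delta)$. By pressing down we may assume that the following do not depend on $\delta$:
\begin{itemize}
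\item the set $I=\{i\in e:x^\delta_i=y^\delta_i\}$, which is a proper subset of $e$;
\item a level $\gamma<\delta$, above that of $e$, with $x^\delta_j\res\gamma\ne y^\delta_j\res\gamma$ for all $j\in e\setminus I$;
\item the sets $a=x^\delta\res\gamma$ and $c=\{y^\delta_j\res\gamma:j\in e\setminus I\}$.
\end{itemize}
Then $a\in\HH$, and $c$ is nonempty and disjoint from $a$.

For $(x,u)\in R^a\otimes R^c$ of height at least $\gamma$, let $x[u]$ be the node of $R^e$ which takes its coordinates in $I$ from $x$ and its other coordinates from $u$. Let $W$ be the downwards closure of the set of $(x,u)$ at levels in $C\setminus\gamma$ that satisfy
\begin{equation}\label{eq}
\pi(x)=\pi(x[u]).
\end{equation}
The pairs $x^\delta,y^\delta$ show that $W$ is uncountable. Since $\pi$ is level and order preserving, every node of $W$ at a level in $C\setminus\gamma$ satisfies \eqref{eq}.

Let $d\ge a$ be a hub of $W$. Suppose that $x,x'\ge d$ lie on the same level in $C$ and have the same coordinates in $I$. If $u$ is a common partner, then $x[u]=x'[u]$, and so $\pi(x)=\pi(x')$. Thus, above $d$, the value $\pi(x)$ depends only on the height of $x$ and its coordinates in $I$.

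If $I=\emptyset$, the values of $\pi$ above $d$ form an uncountable chain in $T$. If $I\neq\emptyset$, let $a'=\{d_i:i\in I\}\in\HH$. Then $\pi$ induces a level and order preserving map into $T$ from a club restriction of $R^{a'}$, so $R^{a'}$ adds a cofinal branch to $T$, although $|a'|<|e|$. Both cases contradict the hypotheses.

For the last assertion, note that an injective level and order preserving map between trees is an isomorphism onto its range.
\end{proof}

\section{Incompatible $\Pi_2$ theories}

\subsection{Realizing a pattern}

\begin{thm}\label{real}
Let $R$ be free and let $\HH$ be a pattern. There is an $\HH$-iteration forcing the following.
\begin{enumerate}
\item[(a)] A derived tree $R^a$ is Souslin if $a\in\HH$, and special if $a\notin\HH$.
\item[(b)] Every nonspecial Aronszajn tree has a subtree club isomorphic to $R^e$ for some $e\in\HH$.
\item[(c)] If $T$ is Souslin and $t\in T$, then there are $u\ge t$ and $e\in\HH$ such that $T^u$ is club isomorphic to $R^e$.
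\end{enumerate}
\end{thm}
\begin{proof}
Let $\lambda>\aleph_1$ be regular with $\lambda^{\aleph_1}=\lambda$. By the usual bookkeeping we build an $\HH$-iteration of length $\lambda$ in which every $\oone$-tree $T$ of the final model is considered at some stage. At that stage we force with $Q(T)$ if $T$ is $R^a$-Aronszajn for all $a\in\HH$, and trivially otherwise. The tree $R$ is $\HH$-sound at every stage and in the final model, by corollary~\ref{sound}. So (a) follows from lemma~\ref{nonface}.

Let $T$ be a nonspecial Aronszajn tree of the final model. At the stage where $T$ was considered, some $R^a$ with $a\in\HH$ added a cofinal branch to it. After extending $a$, lemma~\ref{read} gives a level and order preserving map from a club restriction of $R^a$ into $T$. This map shows that $R^a$ still adds a cofinal branch to $T$ over the final model. Working there, take $e\in\HH$ of least size such that $T$ is not $R^e$-Aronszajn. Extending $e$, we may assume that every condition of $R^e$ forces a cofinal branch. Lemmas \ref{read} and \ref{inj} now give (b).

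For (c), apply (b) to $T^t$. By lemma~\ref{folk}(a) the resulting subtree includes a cone $T^u$. We may take $u\ge t$ at a level in the club of the isomorphism, above the level of $e$. Then $T^u$ is club isomorphic to $R^{e'}$ for an extension $e'$ of $e$.
\end{proof}

The proof is unaffected if further iterands allowed in an $\HH$-iteration are inserted at other stages.

\subsection{Continuum many types}\label{s:types}

\begin{defn}
Let $T$ be Souslin and $n\ge3$. An \emph{$n$-circuit} of $T$ is an $n$-element subset $a$ of a level such that $T^a$ is special, while $T^b$ is Souslin for every nonempty proper subset $b$ of $a$.
\end{defn}

Any extension of an $n$-circuit is an $n$-circuit. Together with lemma~\ref{folk}(b), this shows that having an $n$-circuit is invariant under club isomorphism.

Consider the sentences
\begin{enumerate}
\item[$\sigma_{n,0}$:] some Souslin tree has no $n$-circuit;
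\item[$\sigma_{n,1}$:] there is a Souslin tree every cone of which has an $n$-circuit.
\end{enumerate}
Being an $n$-circuit is the conjunction of a $\Sigma_1$ and a $\Pi_1$ property, so both it and its negation are $\Sigma_2$. Hence $\sigma_{n,0}$ and $\sigma_{n,1}$ are $\Sigma_2$. We define $\psi_{n,i}$ to be the negation of $\sigma_{n,1-i}$.

Fix pairwise disjoint sets $N_n\subseteq\omega$ $(n\ge3)$ with $|N_n|=n$, whose union is coinfinite. An \emph{$n$-fork} is an $n$-element subset $c$ of a level of $R$ for which there is $\xi$ such that the members of $c$ agree below $\xi$ and $\{s(\xi):s\in c\}=N_n$. We call $\xi$ its \emph{splitting level}.

For $K\subseteq\omega\setminus3$, let $\HH_K$ consist of the nonempty finite subsets of levels of $R$ that include no $n$-fork with $n\in K$. If $a'$ extends $a$, then restriction matches the forks in $a'$ with the forks in $a$. So $\HH_K$ is a pattern.

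\begin{lem}\label{circ}
In the model of theorem~\ref{real} for $\HH_K$, let $e\in\HH_K$ and $n\ge3$. Then $R^e$ has an $n$-circuit if and only if $n\in K$.
\end{lem}
\begin{proof}
For a set $a$ of nodes on one level of $R^e$, above the level of $e$, write $\bigcup a$ for the set of all their coordinates. If no two members of $a$ share a coordinate, then $(R^e)^a$ is just $R^{\bigcup a}$.

Suppose $a$ is an $n$-circuit of $R^e$. If two members of $a$ shared a coordinate $s$, their derived tree would have $R^s\otimes R^s$ as a factor. It would then have an uncountable antichain, by lemma~\ref{folk}(c). This is impossible because $n\ge3$. So theorem~\ref{real}(a) shows that $\bigcup a\notin\HH_K$, while $\bigcup b\in\HH_K$ for all nonempty proper $b\subseteq a$.

Take an $m$-fork $c\subseteq\bigcup a$ with $m\in K$. If its splitting level were below the level of $e$, then $c$ would restrict to an $m$-fork included in $e$. Hence all the members of $c$ lie above one node of $e$, and each member of $a$ contributes at most one node to $c$. By the minimality of $\bigcup a$, each contributes exactly one. Thus $n=m\in K$.

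Conversely, suppose $n\in K$ and fix $s_0\in e$. Choose $n$ immediate successors of $e$ in $R^e$ as follows. In coordinate $s_0$ they take the $n$ values in $N_n$. In each other coordinate they take $n$ distinct values outside $\bigcup_mN_m$. Let $a$ be the set of these successors. Then $\bigcup a$ includes an $n$-fork, and this is the only fork in $\bigcup a$ that splits at the level of $e$. A fork splitting lower would restrict to a fork in $e$, so its size is not in $K$. Therefore $\bigcup a\notin\HH_K$, and $\bigcup b\in\HH_K$ for all nonempty proper $b\subseteq a$. So $a$ is an $n$-circuit.
\end{proof}

\begin{proof}[Proof of theorem~\ref{B}]
Every cone of a Souslin tree is Souslin. So $\lnot\SH$ is equivalent to $\sigma_{n,0}\lor\sigma_{n,1}$, which is (a).

For (b), add a Cohen subset of $\oone$ to obtain $\diamondsuit$ and a free tree $R$. Put $K=r^{-1}\{1\}$ and pass to the model of theorem~\ref{real} for $\HH_K$. There $R$ is Souslin. Every Souslin tree $T$ has a cone club isomorphic to some $R^e$ with $e\in\HH_K$. We apply lemma~\ref{circ}. If $n\in K$, that cone has an $n$-circuit, and hence so does $T$; thus $\sigma_{n,0}$ fails. If $n\notin K$, that cone has no $n$-circuit; thus $\sigma_{n,1}$ fails. In either case $\psi_{n,r(n)}$ holds.
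\end{proof}

\begin{proof}[Proof of corollary~\ref{C}]
For each $r$, let $P_r$ be the forcing just used. Suppose that $\phi$ provably implies $\lnot\SH$, and that $\phi$ is forced by a condition of $P_r$ and by a condition of $P_{r'}$, where $r(n)\ne r'(n)$. Then $\psi_{n,0}$ and $\psi_{n,1}$ split $\phi$. So each $\Pi_2$-compact $\phi$ implying $\lnot\SH$ can hold in an extension by $P_r$ for at most one $r$. There are only countably many sentences, so all but countably many $r$ are as required.
\end{proof}

\subsection{Forcing all trees to be special}

Call a subtree $U$ of an $\oone$-tree \emph{self-specializing} if, for some club $C$, the set of pairs of distinct nodes on a common level of $U\res C$ is special in the coordinatewise order. This is a $\Sigma_1$ property. So the following sentences are $\Pi_2$.
\begin{enumerate}
\item[$\psi_0$:] Every Aronszajn tree $T$ has self-specializing subtrees $U_j$ $(j<\oone)$, possibly empty, for which the set
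\begin{equation}\label{X}
X=\{t\in T:t\notin U_j\text{ for all }j<\hgt(t)\}
\end{equation}
is special.
\item[$\psi_1$:] Every self-specializing Aronszajn tree is special.
\end{enumerate}

\begin{lem}\label{conj}
$\psi_0\land\psi_1$ implies $\SH^+$.
\end{lem}
\begin{proof}
Let $T$ be Aronszajn, and take the $U_j$ and $X$ from $\psi_0$. Each $U_j$ is countable or Aronszajn, so it is special by $\psi_1$. For $t\notin X$ choose $j<\hgt(t)$ with $t\in U_j$, and put $f(t)=t\res j$. Send the members of $X$ to the root. The fibre of a node of height $j$ is included in $X\cup U_j$. By Todor\v cevi\'c's theorem $T$ is special.
\end{proof}

\begin{lem}\label{psi1}
$\psi_1$ holds in the model of theorem~\ref{real} for $\HH_\emptyset$.
\end{lem}
\begin{proof}
All derived trees of $R$ are Souslin in this model. A nonspecial Aronszajn tree $U$ has a subtree club isomorphic to some $R^e$. Take two nodes $x,y$ on the same level of $R^e$ with no common coordinate. On a club of levels, the Souslin tree $R^{x\cup y}$ embeds into the set of pairs of distinct nodes of $U$. So $U$ is not self-specializing.
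\end{proof}

\begin{lem}\label{psi0}
If there is an inaccessible cardinal, then $\psi_0\land\lnot\SH$ can be forced.
\end{lem}
\begin{proof}
First L\'evy collapse the inaccessible to $\omega_2$. Now $\diamondsuit$ and $2^{\aleph_1}=\aleph_2$ hold, and we fix a free tree $R$. Let $\HH$ be the pattern of all singletons. We perform the iteration of theorem~\ref{real} with $\lambda=\omega_2$, reserving further stages so that every Aronszajn tree $T$ of the final model is also treated, at some stage $\beta$, in the following way.

Work in the extension by $P_\beta$. The poset $P_\beta\times R$ is ccc and has a dense subset of size $\aleph_1$. By lemma~\ref{kurepa}, there are $R$-names $\dot c_i$ $(i<\oone)$ such that $R$ forces every cofinal branch of $T$ to be among the $\dot c_i$. Whenever $s\in R$ forces $\dot c_i$ to be a cofinal branch of $T$, let $U_{i,s}$ be the set of nodes that some extension of $s$ forces into $\dot c_i$. By lemmas \ref{read} and \ref{inj}, with $e=\{s\}$, the subtree $U_{i,s}$ is club isomorphic to $R^s$. List these subtrees as $U_j$ $(j<\oone)$, padding with empty sets, and define $X$ by \eqref{X}.

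After forcing with $R$, every cofinal branch of $T$ is included in some $U_j$, and so it meets $X$ only at levels at most $j$. By lemma~\ref{TX}, the tree $T(X)$ is $R$-Aronszajn. We force with $Q(T(X))$, which is allowed in an $\HH$-iteration and makes $X$ special.

In the final model $R$ is Souslin. The pairs of distinct nodes on a common level of $R$ fall into mutually incomparable pieces, one for each pair $(s^\frown k,s^\frown l)$ with $k\neq l$, consisting of the extensions of that pair. Each piece is special by theorem~\ref{real}(a). So $R$ is self-specializing, and therefore so are all the subtrees $U_j$ above. Thus $\psi_0$ holds.
\end{proof}

Lemmas \ref{conj}, \ref{psi1} and \ref{psi0} prove theorem~\ref{A}.

\begin{question}
Can the models of theorems \ref{A} and \ref{B} be made to satisfy $\CH$?
\end{question}

\noindent Lemma~\ref{step} depends on the conditions being finite, and we have not found a substitute for it among the specializing posets that add no reals.

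\section{Applications}

\subsection{Degrees of freeness}

\begin{cor}\label{free}
For each $n\ge1$ it is consistent that there is an $n$-free Souslin tree but no $(n+1)$-free Souslin tree. In particular, the existence of a Souslin tree does not imply the existence of a free one.
\end{cor}
\begin{proof}
Apply theorem~\ref{real} to the pattern of sets of size at most $n$. Then $R$ is $n$-free. Any Souslin tree $T$ has a cone club isomorphic to some $R^e$. At a level in the club of the isomorphism, choose $n+1$ nodes of $R^e$ whose first coordinates form a set $c$ of size $n+1$. Their derived tree has a strictly increasing map into the special tree $R^c$, and so it is special. By lemma~\ref{folk}(b), the corresponding derived tree of $T$ is special.
\end{proof}

\subsection{Patterns of consistency}

Compatibility with a Souslin tree obeys no finite law other than monotonicity.

\begin{cor}
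Let $\Sigma$ be a nonempty family of subsets of $\{1,\dots,m\}$ closed under subsets. There are $\Pi_2$ sentences $\chi_1,\dots,\chi_m$ such that $\lnot\SH\land\bigwedge_{v\in a}\chi_v$ can be forced if $a\in\Sigma$, and is refutable if $a\notin\Sigma$.
\end{cor}
\begin{proof}
Choose $k$ and distinct functions $r_a\colon k\setminus3\to2$ for $a\in\Sigma$. Let $\tau_a$ be the conjunction of the $\psi_{n,r_a(n)}$ for $3\le n<k$. By theorem~\ref{B}, each $\tau_a$ can be forced together with $\lnot\SH$, and any two of them imply $\SH$. Let $\chi_v$ be the disjunction of the $\tau_a$ with $v\in a$. If there is a Souslin tree then at most one $\tau_a$ is true, and so the set of $v$ for which $\chi_v$ holds belongs to $\Sigma$.
\end{proof}

\subsection{Nonspecial Aronszajn trees and the continuum hypothesis}\label{s:ch}

We quote two consistency results. The first follows from the model of \cite[\S4]{H} together with \cite[\S5.2]{H}. For the formulation of the second, see also \cite[Theorem~1.5]{FS}.

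\begin{thmo}[Abraham--Hirschorn]
There is a forcing extension satisfying $\CH$ in which some Aronszajn tree is not special, but every Aronszajn tree $T$ has a stationary set $L$ with $T\res L$ special.
\end{thmo}

\begin{thmo}[Abraham--Shelah \cite{AS}]
There is a forcing extension satisfying $\CH$ with a free Souslin tree $S$ such that, for every nonspecial Aronszajn tree $T$, some club restriction of a derived tree of $S$ has a strictly increasing map into $T$.
\end{thmo}

\begin{proof}[Proof of theorem~\ref{D}]
Say that $T$ is \emph{partly special} if $T\res L$ is special for some uncountable $L\subseteq\oone$. This is $\Sigma_1$, so the following sentences are $\Pi_2$:
\begin{enumerate}
\item[$\theta_0$:] every Aronszajn tree is partly special;
\item[$\theta_1$:] every partly special Aronszajn tree is special.
\end{enumerate}
Their conjunction is $\SH^+$. The first quoted model satisfies $\CH\land\lnot\SH^+\land\theta_0$.

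The second model satisfies $\CH\land\lnot\SH^+$, because it contains a Souslin tree. In it, every nonspecial Aronszajn tree $T$ acquires a cofinal branch after forcing with a Souslin tree. That forcing preserves $\oone$, so $T$ is not partly special. Hence $\theta_1$ holds there.
\end{proof}

\end{document}
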